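\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{O}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

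\title[Canonical metrics on blow-ups of quadrics]{Canonical metrics across the Kähler cone of blow-ups of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Kähler classes containing a constant scalar curvature or extremal metric on the blow-up of a quadric along a linear subquadric of positive dimension.
If the manifold is Kähler-Einstein, every Kähler class contains such a metric.
Otherwise, the classes that do form two disjoint open cones, one on each side of the first Chern class, and there are no coupled Kähler-Einstein metrics.
This extends a theorem of Delcroix from the first Chern class to the whole Kähler cone, and corrects it in codimension two.
We also prove that every blow-up of a projective space along complementary linear subspaces of positive dimension has a pair of coupled Kähler-Einstein metrics.
\end{abstract}

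\maketitle

\section{Introduction}

Which Kähler classes on a Fano manifold contain a canonical metric?
How much of the answer is visible from the first Chern class?
In this article we settle these questions for the blow-ups of quadrics along linear subquadrics of positive dimension, a family used by Delcroix \cite{Del22} to produce K-unstable Fano manifolds without Kähler-Ricci solitons.

Let us fix the terminology.
A Kähler form $\omega$ is \emph{cscK} if its scalar curvature $\Scal(\omega)=\tr_\omega\Ric(\omega)$ is constant, and \emph{extremal} if the gradient of $\Scal(\omega)$ is holomorphic.
In the first Chern class, the cscK metrics are the Kähler-Einstein metrics.
Following Hultgren and Witt Nyström \cite{HWN19}, Kähler forms $\omega_1,\ldots,\omega_N$ are \emph{coupled Kähler-Einstein} if
\[ \Ric(\omega_1)=\cdots=\Ric(\omega_N)=\omega_1+\cdots+\omega_N. \]

Let $n\geq 3$ and $0\leq k\leq n-2$, and let $Y=\Bl_{Q^k}Q^n$ be the blow-up of the smooth $n$-dimensional quadric along a smooth $k$-dimensional linear section.
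According to \cite[Theorem~1.2]{Del22}, $Y$ is K-unstable and has no Kähler-Ricci soliton when $2\leq k\leq n-3$, and is Kähler-Einstein otherwise (we return to the case $k=n-2$ below).
Less is known about the other Kähler classes.
In codimension at least three, the gluing method of Seyyedali and Székelyhidi \cite{SS20} addresses classes very close to the pull-back of the hyperplane class.
For the threefold $\Bl_{Q^1}Q^3$, Delcroix \cite[Section~9]{Del23} obtains cscK metrics on an explicit part of the ample cone, namely $1.6823\ldots\leq s<3$ when the rays of that cone are parametrized by $3/2<s<3$.
For rational classes, existence is known to be equivalent to a uniform form of K-stability: see Odaka's appendix to \cite{Del23} for spherical manifolds such as $Y$, and \cite{BJ,DZ,Tru} in general.
That condition involves infinitely many test configurations.
We show that on $Y$ the sign of a single number decides existence, for irrational classes as well.

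Let $H$ be the pull-back of the hyperplane class and $E$ the exceptional divisor. The classes
\[ \alpha_b=H-(1-b)E, \qquad 0<b<1, \]
are Kähler, and for $k\geq 1$ they are all the Kähler classes up to scaling.
We have $c_1(Y)=n\alpha_{b_0}$ with $b_0=\frac{k+1}{n}$. Set
\begin{equation}\label{eqn_beta}
\begin{split}
m(b)&=\frac{\int_0^b x^{k+1}(1-x)^{n-k-1}\dint x}{\int_0^b x^{k}(1-x)^{n-k-1}\dint x},\\
\beta(b)&=n\,m(b)-k+(k+1-nb)\,m'(b).
\end{split}
\end{equation}
Up to normalization, $\beta(b)$ is the invariant that Dervan and Legendre \cite{DL23} attach to the divisor $E$ and the class $\alpha_b$.

\begin{thm}\label{thm_main}
On $Y=\Bl_{Q^k}Q^n$, every extremal metric in $\alpha_b$ is cscK, and $\alpha_b$ contains a cscK metric if and only if $\beta(b)>0$. There are two cases.
\begin{enumerate}
\item[(i)] If $k\leq 1$ or $(k,n)=(2,4)$, then $\alpha_b$ contains a cscK metric for every $b\in(0,1)$.
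\item[(ii)] For all other $(k,n)$, there are numbers $0<b_-<b_0<b_+<1$ such that $\alpha_b$ contains a cscK metric if and only if $b\notin[b_-,b_+]$. The Fano manifold $Y$ is K-unstable and has no Kähler-Ricci soliton.
\end{enumerate}
\end{thm}

Thus for $k\geq1$, either all Kähler classes are cscK, or the set of cscK classes is open with exactly two connected components.
For example, on $\Bl_{Q^3}Q^5$ the Kähler class $aH-E$, $a>1$, contains a cscK metric if and only if
\[ a\notin\big[\,6-\sqrt{10},\ 6+\sqrt{10}\,\big], \]
and the first Chern class is $5H-E$.

Case (ii) includes $\Bl_{Q^{n-2}}Q^n$ for all $n\geq 5$.
These manifolds are listed as Kähler-Einstein in \cite{Del22}, because of a slip in the last step of a computation (see Remark~\ref{rem_codim2}).
They are in fact a further infinite family of K-unstable Fano manifolds without solitons.

For $k=0$ the divisor $E$ has two components, and Theorem~\ref{thm_main} only covers the classes giving them equal weights. We leave the others open.
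\begin{quest}
Does every Kähler class on $\Bl_{Q^0}Q^n$ contain an extremal metric?
\end{quest}

Delcroix also asks \cite[Question~1.5]{Del22} whether the unstable blow-ups of quadrics lack coupled Kähler-Einstein metrics, and whether blow-ups of projective spaces along complementary subspaces always have them.
Both answers are positive.

\begin{thm}\label{thm_cKE_Q}
In case {\rm(ii)} of Theorem~\ref{thm_main}, $Y$ has no coupled Kähler-Einstein metrics, for any number $N$ of metrics and any decomposition of $c_1(Y)$.
\end{thm}

\begin{thm}\label{thm_cKE_P}
For all $p,q\geq 2$, the blow-up of $\bbP^{p+q-1}$ along disjoint linear subspaces $\bbP^{p-1}$ and $\bbP^{q-1}$ has a pair of coupled Kähler-Einstein metrics.
\end{thm}

The latter manifold is Kähler-Einstein only for $p=q$ \cite[Lemma~2.2]{Del22}.
Theorem~\ref{thm_cKE_P} was proved by Hultgren for $(p,q)=(2,3)$ \cite{Hul19}, by Delcroix for $q=p+1$ large \cite{Del22}, and by Yotsutani for $q=p+2$ large and for $(2,4)$ and $(3,4)$ \cite{Yot}.
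Yotsutani conjectured it whenever $q-p\in\{1,2\}$.

The proof of Theorem~\ref{thm_main} rests on two facts about the moment polytope, which is a trapezoid.
The first is that $m$ is strictly concave, so that $\beta$ is smallest at the first Chern class.
The second is that the linear part of the Mabuchi functional is uniformly positive on invariant convex functions as soon as it is positive on one coordinate function (Proposition~\ref{prop_stab}).
To prove this we fiber the trapezoid over a segment, as one does for the Calabi ansatz; see \cite{ACGT08,JY} for reductions of this kind on projective bundles.
In our setting, averaging over the fibers destroys the monotonicity of the test functions, and we pay for this loss with the positivity of the fibers.
The passage from polytopes to the Mabuchi functional follows Donaldson \cite{Don02} and Zhou and Zhu \cite{ZZ08}, whose method was extended to non-abelian groups in \cite{LZZ18,Del20}.
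We carry it out directly, since we need it for all real classes.

In Section~\ref{sec_BlQ} we describe the manifolds and their combinatorial data, and determine the sign of $\beta$.
Section~\ref{sec_cscK} contains the proof of Theorem~\ref{thm_main}, and Section~\ref{sec_cKE} those of Theorems~\ref{thm_cKE_Q} and~\ref{thm_cKE_P}.

\section{Blow-ups of quadrics along linear subquadrics}
\label{sec_BlQ}

\subsection{Description of the manifolds}
\label{sec_desc}

Set $l=n-k-1\geq 1$. With coordinates $(z,\zeta)\in\bbC^{k+2}\times\bbC^{l+1}$ and the standard bilinear forms, we take
\[ Q^n=\{z\cdot z=\zeta\cdot\zeta\}\subset\bbP^{n+1},\qquad Q^k=Q^n\cap\{\zeta=0\}. \]
Then $Y\subset Q^n\times\bbP^l$ is the closure of the graph of $[z:\zeta]\mapsto[\zeta]$.
The hyperplane classes of the two factors restrict to $H$ and $H-E$. They span the nef cone when $k\geq1$, and
\[ c_1(Y)=nH-lE=(k+1)H+l(H-E). \]

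The compact group $K=\GO(k+2)\times\GO(l+1)$ acts on $Y$ and fixes $H$ and $E$.
By Blanchard's lemma, $\Aut^0(Y)$ is the neutral component of the stabilizer of $Q^k$ in $\Aut(Q^n)$, that is, the image of $G=\SO_{k+2}(\bbC)\times\SO_{l+1}(\bbC)$ (see \cite[Section~3.1]{Del22}).
We use the full orthogonal groups because $\mathfrak{g}$ then has no nonzero $K$-invariant linear form, even when $k=0$ or $l=1$.
In particular the Futaki character of every $\alpha_b$ vanishes.
Hence extremal metrics in $\alpha_b$ are cscK, and Kähler-Ricci solitons on $Y$ are Kähler-Einstein.

\subsection{Combinatorial data associated to Kähler classes}

The polytopes and the polynomial below are those of \cite[Section~3.3]{Del22}. We derive them in the analytic form that we need.

\subsubsection{The open orbit}
The open $G$-orbit $U$ is the quotient by $\pm1$ of $\{z\cdot z=1\}\times\{\zeta\cdot\zeta=1\}$.
Its $K$-orbits are parametrized by $t,\tau\geq 0$, where $|z|^2=\cosh t$ and $|\zeta|^2=\cosh\tau$.
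By restriction to the points
\[ z=(\cosh\tfrac t2,\ i\sinh\tfrac t2,\ 0,\ldots,0),\qquad \zeta=(\cosh\tfrac\tau2,\ i\sinh\tfrac\tau2,\ 0,\ldots,0), \]
we view a smooth $K$-invariant function on $U$ as a smooth function $\varphi(t,\tau)$ on $\bbR^2$, even in each variable.
Let $dV$ be the squared modulus of the $G$-invariant holomorphic volume form of the double cover, and let $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For $t,\tau>0$ we have
\begin{equation}\label{eqn_MA}
(dd^c\varphi)^n=c\,\det(D^2\varphi)\left(\frac{\varphi_t}{\sinh t}\right)^{k}\left(\frac{\varphi_\tau}{\sinh\tau}\right)^{l-1}dV,
\end{equation}
and $dV$ pushes forward to $c'\sinh^kt\,\sinh^{l-1}\tau\dint t\dint\tau$, with $c,c'>0$ depending only on $k$ and $l$.

This is Stenzel's computation \cite{Ste93} on each factor. On the first one, use the local coordinates $(\theta,\eta)\in\bbC\times\bbC^k$ given by
\[ z=\big(\sqrt{1-\eta\cdot\eta}\,\cosh\tfrac\theta2,\ i\sqrt{1-\eta\cdot\eta}\,\sinh\tfrac\theta2,\ \eta\big). \]
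The volume form is a constant multiple of $d\theta\wedge d\eta_1\wedge\cdots\wedge d\eta_k$, and
\[ |z|^2=\cosh(\re\theta)\,(1-\re \eta\cdot\eta)+|\eta|^2+O(|\eta|^4). \]
With similar coordinates on the second factor, the complex Hessian of $\varphi$ at the above points is block diagonal, with blocks $\frac14D^2\varphi$, $\frac{\varphi_t}{\sinh t}I_k$ and $\frac{\varphi_\tau}{\sinh\tau}I_{l-1}$. This gives \eqref{eqn_MA}.
The infinitesimal rotations move each $\eta_j$ with velocities $\cosh\frac t2$ and $i\sinh\frac t2$, which gives the push-forward of $dV$.

\subsubsection{Potentials and polytopes}
For $b,b'>0$ and $s\geq0$, the function
\begin{equation}\label{eqn_ray}
\varphi^{s}=b\log(e^{-s}\cosh t+\cosh\tau)+b'\log\cosh\tau
\end{equation}
is a potential on $U$ for a $K$-invariant Kähler form in $bH+b'(H-E)$, induced by Fubini-Study forms on $\bbP^{n+1}$ and $\bbP^l$.
By the $dd^c$-lemma, every $K$-invariant Kähler form in this class has a $K$-invariant potential $\varphi$ on $U$ with
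\[ \varphi=b\max(|t|,|\tau|)+b'|\tau|+O(1). \]
A $K$-invariant potential is unique up to a constant, since even affine functions are constant.

The Hessian $D^2\varphi$ is positive definite on $\bbR^2$. So $\nabla\varphi$ is a diffeomorphism onto the interior of the hexagon $\{|x|\leq b,\ |x|+|y|\leq b+b'\}$, and it maps the open positive quadrant onto the interior of the trapezoid
\[ \Delta(b,b')=\{(x,y)\mid 0\leq x\leq b,\quad 0\leq y,\quad x+y\leq b+b'\}. \]
The Legendre transform $u=\varphi^*$ is bounded on the hexagon, smooth in its interior, and even in each variable. In particular $u_x,u_y\geq0$ on the trapezoid.
It is continuous up to the boundary, as is any finite lower semicontinuous convex function on a polytope \cite[Theorem~10.2]{Roc70}.

On the positive quadrant, $\varphi^s=b\max(t-s,\tau)+b'\tau+O(1)$ uniformly in $s$.
For $(x,y)\in\Delta(b,b')$, the function $xt+y\tau-b\max(t-s,\tau)-b'\tau$ attains its maximum over that quadrant at $(s,0)$. Hence
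\begin{equation}\label{eqn_rayu}
u^s:=(\varphi^s)^*=sx+O(1)\quad\text{on }\Delta(b,b'),\text{ uniformly in }s\geq 0.
\end{equation}

\subsubsection{Duistermaat-Heckman polynomial}
Set $P(x,y)=l\,x^ky^{l-1}$.
By \eqref{eqn_MA}, $\nabla\varphi$ pushes $(dd^c\varphi)^n$ forward to $P\dint x\dint y$ on $\Delta(b,b')$, up to a factor depending only on $k$ and $l$.
From now on all integrals over $Y$ are divided by this factor.

Let $\omega=dd^c\varphi_0$ and $\omega_v=\omega+dd^cv$ be $K$-invariant Kähler forms, and let $u_0$ and $u$ be the Legendre transforms of $\varphi_0$ and $\varphi_0+v$.
The derivative of $u_\theta=(\varphi_0+\theta v)^*$ with respect to $\theta$ is $-v\circ\nabla u_\theta$. The Monge-Ampère energy is therefore
\begin{equation}\label{eqn_energy}
\cE_\omega(v):=\int_0^1\!\int_Y v\,\omega_{\theta v}^n\dint\theta=\int_{\Delta(b,b')}(u_0-u)P.
\end{equation}

For the class $\alpha_b$ we write $\Delta=\Delta(b,1-b)$, and we set
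\[ w(x)=\int_0^{1-x}P\dint y=x^k(1-x)^l,\qquad W(x)=\int_0^xw. \]
The volume of $\alpha_b$ is then $W(b)$, the number $m(b)$ is the $x$-coordinate of the barycenter of $(\Delta,P)$, and
\begin{equation}\label{eqn_ident}
\begin{gathered}
\int_0^bW=(b-m(b))W(b),\qquad m'(b)=(b-m(b))\frac{w(b)}{W(b)},\\
\big(x(1-x)w\big)'=\big(k+1-(n+1)x\big)w.
\end{gathered}
\end{equation}

\subsection{Variation of the barycenter}

\begin{lem}\label{lem_concave}
We have $m''<0$ on $(0,1)$.
\end{lem}

\begin{proof}
Put $r=b/(1-b)$. Substituting $x=b\theta$, so that $1-x=(1-b)(1+r(1-\theta))$, and expanding in powers of $r$, we get
\[ W(b)=\frac{b\,w(b)}{k+1}\,T(r),\qquad T(r)=\sum_{j\geq0}a_jr^j,\qquad a_j=\binom{n}{k+1+j}\Big/\binom{n}{k+1}. \]
Integrating the last identity of \eqref{eqn_ident} then gives
\begin{equation}\label{eqn_mT}
m(b)=\frac{k+1}{n+1}\left(1-\frac{1-b}{T(r)}\right),
\end{equation}
and hence
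\[ m''(b)=-\frac{k+1}{n+1}\cdot\frac{2T'^2-TT''}{(1-b)^3\,T^3}. \]
The positivity of $2T'^2-TT''$ is a known property of log-concave sequences (compare \cite{Kei72}), and has a short proof.
For $d\geq 2$, the coefficient of $r^{d-2}$ in this polynomial is
\[ \sum_{i=0}^d a_ia_{d-i}\,e_i,\qquad\text{where}\quad e_i=3i(d-i)-\frac{d(d-1)}2,\quad \sum_{i=0}^de_i=0. \]
The sequence $(a_j)$ is log-concave without internal zeros, so both $a_ia_{d-i}$ and $e_i$ are nonincreasing functions of $|i-d/2|$.
By Chebyshev's sum inequality, the coefficient is nonnegative.
The constant coefficient $2(a_1^2-a_0a_2)$ is positive.
\end{proof}

The next proof uses the beta function expansion of \cite[Section~3.4.1]{Del22}, which turns out to decide all cases.

\begin{lem}\label{lem_sign}
The number $\beta(b_0)=n\,m(b_0)-k$ is positive if $k\leq1$ or $(k,l)=(2,1)$, and negative otherwise.
\end{lem}

\begin{proof}
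It has the sign of $\int_0^{b_0}(nx-k)w\dint x$. By the substitution $x=b_0\theta$, this is the sign of
\[ \int_0^1\big((k+1)\theta-k\big)\theta^k\Big(1+\frac{k+1}{l}(1-\theta)\Big)^l\dint\theta=\frac{\Sigma}{(k+1)(k+2)}, \]
where
\[ \Sigma=\sum_{j=0}^l(1-jk)c_j,\qquad c_j=\prod_{i=0}^{j-1}\Big(1-\frac il\Big)\frac{k+1}{k+3+i}>0. \]
If $k=0$, all terms are positive.
If $k=1$, then $c_j\leq2^{-j}$, so $\Sigma>1-\sum_{j\geq2}(j-1)2^{-j}=0$.
If $k\geq2$, all terms with $j\geq1$ are negative. For $k\geq3$ we get
\[ \Sigma\leq 1-\frac{(k-1)(k+1)}{k+3}=\frac{4+k-k^2}{k+3}<0. \]
For $k=2$, we have $\Sigma=\frac25$ if $l=1$, and $\Sigma\leq\frac25-\frac9{10}(1-\frac1l)<0$ if $l\geq2$.
\end{proof}

\begin{cor}\label{cor_beta}
If $k\leq1$ or $(k,n)=(2,4)$, then $\beta>0$ on $(0,1)$. Otherwise $\{\beta\leq0\}=[b_-,b_+]$ with $0<b_-<b_0<b_+<1$.
\end{cor}

\begin{proof}
We have $\beta'(b)=n(b_0-b)m''(b)$. By Lemma~\ref{lem_concave}, $\beta$ is strictly decreasing on $(0,b_0]$ and strictly increasing on $[b_0,1)$.
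As $b\to0$, $(m,m')$ tends to $(0,\frac{k+1}{k+2})$, and as $b\to1$ it tends to $(\frac{k+1}{n+1},0)$. Thus
\[ \beta(0^+)=\frac1{k+2}>0,\qquad \beta(1^-)=\frac{l+1}{n+1}>0, \]
and Lemma~\ref{lem_sign} gives the result.
\end{proof}

\begin{rem}\label{rem_codim2}
By \eqref{eqn_mT}, the numbers $b_\pm$ correspond to the positive roots $r$ of the polynomial
\[ (n+1)T^2\beta=(l+1)T^2+(k+1)\big((k+1-lr)T'-lT\big). \]
For $\Bl_{Q^3}Q^5$ it equals $\frac2{25}(r^2-10r+15)$. The class $aH-E$ has $r=a-1$, which gives the example of the introduction, with $\beta(b_0)=-\frac1{27}$.

In \cite[Section~4.4.1]{Del22}, the Kähler-Einstein condition for $\Bl_{Q^{d-4}}Q^{d-2}$ is correctly reduced to
\[ \frac{2(d-3)^2(d-2)}{(d-1)(2d-5)}>d-4, \]
and this is said to hold for all $d\geq5$. It is equivalent to $d^2-9d+16<0$, so among these values it holds only for $d=5,6$, in agreement with Lemma~\ref{lem_sign}.
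\end{rem}

\section{Constant scalar curvature metrics on blow-ups of quadrics}
\label{sec_cscK}

Fix $b\in(0,1)$ and a $K$-invariant Kähler form $\omega=dd^c\varphi_0$ in $\alpha_b$.
Let $S=n\,c_1(Y)\cdot\alpha_b^{n-1}/\alpha_b^n$ be the average scalar curvature.
The letters $\delta$ and $C$ denote positive constants which may depend on these data and may change from line to line.

\subsection{The Mabuchi functional}

For a Kähler potential $v$, Aubin's functionals are $I(v)=\int_Yv(\omega^n-\omega_v^n)$ and $J(v)=\int_Yv\,\omega^n-\cE_\omega(v)$. They satisfy $0\leq J/n\leq I-J\leq nJ$.
The Mabuchi functional is given by the Chen-Tian formula \cite{Che00}, which we write as
\begin{equation}\label{eqn_CT}
\cM(v)=\int_Y\log\Big(\frac{\omega_v^n}{\omega^n}\Big)\omega_v^n+S\,\cE_\omega(v)-\frac{d}{d\sigma}\Big|_{\sigma=0}\cE_{\omega+\sigma\Ric(\omega)}(v).
\end{equation}
These three functionals depend only on $\omega_v$.

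\begin{prop}[application of \cite{CC21} and \cite{BDL20}]\label{prop_coercive}
The class $\alpha_b$ contains a cscK metric if and only if there are $\delta,C>0$ such that $\cM\geq\delta J-C$ on $K$-invariant Kähler potentials.
\end{prop}

\begin{proof}
Sufficiency is the existence theorem of Chen and Cheng \cite{CC21} in its usual equivariant form.
They prove that the continuity path
\[ \theta\big(\Scal(\omega_v)-S\big)=(1-\theta)(\tr_{\omega_v}\omega-n) \]
can be solved up to $\theta=1$ provided $J$ stays bounded along it.
For $\theta<1$, a solution is the unique minimizer, up to constants, of $\theta\cM+(1-\theta)(I-J)$ \cite{BDL17}.
It is therefore $K$-invariant, and comparison with $v=0$ gives $\cM(v)\leq0$. So our hypothesis bounds $J$.

Conversely, suppose that $\alpha_b$ contains a cscK metric. By \cite[Theorem~1.5]{BDL20},
\[ \cM(\omega_v)\geq\delta\inf_{g\in\Aut^0(Y)}J(g^*\omega_v)-C \]
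for all $v$. Let $v$ be $K$-invariant.
By the Cartan decomposition of $G$, we have $g^*\omega_v=\exp(i\xi)^*\omega_v$ for some $\xi\in\mathfrak{k}$.
The path $\theta\mapsto\exp(i\theta\xi)^*\omega_v$ is a smooth geodesic, so $I-J$ is convex along it \cite{Che00}.
The derivative at $\theta=0$ is a $K$-invariant linear form in $\xi$, hence zero.
Thus $(I-J)(g^*\omega_v)\geq(I-J)(\omega_v)$, and $J(g^*\omega_v)\geq n^{-2}J(\omega_v)$.
\end{proof}

For a continuous function $f$ on $\Delta$, set
\begin{align*}
\cL(f)&=\int_0^{1-b}(fP)(b,y)\dint y+2\int_0^b(fP)(x,1-x)\dint x\\
&\qquad+\int_\Delta f\,\big(kP_x+(l-1)P_y-SP\big),\\
\cN(f)&=\int_\Delta\big(f-f(0,0)\big)P.
\end{align*}
Up to conventions, $\cL$ is the functional which governs K-stability in \cite{Del23}.

\begin{lem}\label{lem_Mab}
We have $\cL(1)=0$. Let $v$ be a $K$-invariant Kähler potential, let $u=(\varphi_0+v)^*$, and set $D_v=e^{kt+(l-1)\tau}\,\omega_v^n/dV$ for $t,\tau>0$. Then, with error terms bounded independently of $v$,
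\[ J(v)=\cN(u)+O(1),\qquad \cM(v)=\cL(u)+\int_\Delta\log(D_v\circ\nabla u)\,P+O(1). \]
\end{lem}

\begin{proof}
We have $\sup v=\sup(u_0-u)=-u(0,0)+O(1)$, since $u_0$ is bounded and $u$ is minimal at the origin.
Together with \eqref{eqn_energy} and the standard estimate $\int_Yv\,\omega^n=W(b)\sup v+O(1)$, this gives the formula for $J$.

Put $\varphi=\varphi_0+v$ and $\rho=-\log(\omega^n/dV)$, so that $\Ric(\omega)=dd^c\rho$ on $U$.
For $\sigma$ in a small interval $[0,\sigma_0]$, the functions $\varphi+\sigma\rho$ and $\varphi_0+\sigma\rho$ are potentials of Kähler forms in $\alpha_b+\sigma c_1(Y)$. In particular $\rho$ has at most linear growth. The polytope of this class is
\[ \Delta_\sigma=\{0\leq x\leq b+(k+1)\sigma,\quad 0\leq y,\quad x+y\leq1+n\sigma\}. \]
The function $\tilde u(\sigma,\cdot)=(\varphi+\sigma\rho)^*$ is a supremum of affine functions of $(\sigma,x,y)$, and it is finite on the polytope $\bigcup_\sigma\{\sigma\}\times\Delta_\sigma$. It is therefore continuous there. Hence, as $\sigma\downarrow0$, the quantity $\frac1\sigma\int_{\Delta_\sigma\setminus\Delta}\tilde uP$ tends to
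\[ B(u):=(k+1)\int_0^{1-b}(uP)(b,y)\dint y+n\int_0^b(uP)(x,1-x)\dint x. \]
In the interior of $\Delta$, the quotients $(\tilde u(\sigma,\cdot)-u)/\sigma$ decrease to $-\rho\circ\nabla u$.
This limit is integrable, because $u_x$ and $u_y$ are nonnegative derivatives of a bounded function. By monotone convergence,
\[ \frac{d}{d\sigma}\Big|_{0^+}\int_{\Delta_\sigma}\tilde uP=B(u)-\int_\Delta(\rho\circ\nabla u)P. \]
The same formula holds for $u_0$. Insert both in \eqref{eqn_CT}, using \eqref{eqn_energy}.
The term in $\rho\circ\nabla u$ cancels against the one coming from $\log(\omega_v^n/\omega^n)=\log(\omega_v^n/dV)+\rho$. Up to a constant independent of $v$, we are left with
\[ \cM(v)=B(u)-\int_\Delta\big(Su+ku_x+(l-1)u_y\big)P+\int_\Delta\log(D_v\circ\nabla u)P. \]
The first two terms add up to $\cL(u)$ by integration by parts. Indeed $kP$ vanishes on $x=0$, $(l-1)P$ vanishes on $y=0$, and $n-k-(l-1)=2$.
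In the same way $\cL(1)=B(1)-SW(b)$. This is zero, since both terms equal the derivative of the volume of $\alpha_b+\sigma c_1(Y)$ at $\sigma=0$.
\end{proof}

\subsection{Stability of the polytope}

We fiber $\Delta$ over $[0,b]$ by writing $y=(1-x)\theta$ with $0\leq\theta\leq1$. For $f$ smooth on $\Delta$, set
\[ g(x,\theta)=f(x,(1-x)\theta),\qquad F(x)=l\int_0^1g(x,\theta)\,\theta^{l-1}\dint\theta. \]
Introduce the polynomials
\[ \psi(x)=(nx-k)w(x)+(S-n^2)W(x),\qquad \chi(\theta)=(l+1)\theta^l-(l-1)\theta^{l-1}. \]
They satisfy $\psi(0)=\chi(0)=0$, $\chi(1)=2$ and
\begin{equation}\label{eqn_psi}
\psi'=\Big(S-\frac{k^2}{x}-\frac{l(l+1)}{1-x}\Big)w.
\end{equation}

\begin{lem}\label{lem_fibered}
We have $\psi(b)=w(b)$ and
\begin{equation}\label{eqn_fibered}
\cL(f)=\int_0^b\psi F'\dint x+\int_0^b\frac{w}{1-x}\Big(l\int_0^1\chi\,g_\theta\dint\theta\Big)\dint x.
\end{equation}
Moreover $\cL(x)=\int_0^b\psi=W(b)\beta(b)$.
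\end{lem}

\begin{proof}
On each fiber, $P\dint y=l\,w\,\theta^{l-1}\dint\theta$. Changing variables in $\cL$ and using \eqref{eqn_psi}, we find
\[ \cL(f)=w(b)F(b)-\int_0^b\psi'F\dint x+\int_0^b\frac{l\,w}{1-x}\Big(2g(x,1)-\int_0^1\chi'g\dint\theta\Big)\dint x. \]
The last bracket equals $\int_0^1\chi g_\theta\dint\theta$.
Taking $f=1$ gives $\psi(b)=w(b)$, and \eqref{eqn_fibered} follows by integration by parts.
Taking $f=x$ gives
\[ \cL(x)=\int_0^b\psi=\big(n\,m(b)-k\big)W(b)+(S-n^2)\int_0^bW. \]
The equality $\psi(b)=w(b)$ reads $(S-n^2)W(b)=(k+1-nb)w(b)$. By \eqref{eqn_ident}, the last term is thus $(k+1-nb)m'(b)W(b)$.
\end{proof}

The next lemma provides one estimate for the region where $F$ decreases and one for the region where it increases.

\begin{lem}\label{lem_psi}
For all $a\in[0,b]$ we have $\int_0^a(w-\psi)\geq0$.
If $\beta(b)>0$, there is $\delta>0$ such that $\int_a^b\psi\geq\delta(b-a)$ for all $a\in[0,b]$.
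\end{lem}

\begin{proof}
The function
\[ \frac{W(x)}{w(x)}=x\int_0^1\theta^k\Big(\frac{1-\theta x}{1-x}\Big)^l\dint\theta \]
is increasing. If $S\geq n^2$, then $\psi/w$ is increasing too, and it equals $1$ at $b$. So $\psi\leq w$ on $[0,b]$.
If $S<n^2$, then by \eqref{eqn_ident},
\[ w-\psi\geq(k+1-nx)w\geq\big(x(1-x)w\big)'. \]
The first assertion follows in both cases.

The bracket in \eqref{eqn_psi} is concave, so $\{\psi'>0\}\cap(0,b)$ is an interval $(x_1,x_2)$. It is nonempty because $\psi(0)=0<\psi(b)$.
Then $\psi\leq0$ on $[0,x_1]$, $\psi$ increases on $[x_1,x_2]$, and $\psi\geq\psi(b)$ on $[x_2,b]$.
Hence there is $x_0\in[0,b)$ such that $\psi\leq0$ on $[0,x_0]$ and $\psi>0$ on $(x_0,b]$.
The integral $\int_a^b\psi$ is positive for $x_0\leq a<b$, and it is at least $\int_0^b\psi=W(b)\beta(b)>0$ for $a\leq x_0$.
Its quotient by $b-a$ tends to $w(b)>0$ as $a\to b$, so this quotient has a positive lower bound.
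\end{proof}

\begin{prop}\label{prop_stab}
Assume $\beta(b)>0$. There is $\delta>0$ such that $\cL(f)\geq\delta\,\cN(f)$ for every smooth convex function $f$ on $\Delta$ with $f_x\geq0$ and $f_y\geq0$.
\end{prop}

\begin{proof}
Set
\[ A(x)=l\int_0^1f_y(x,(1-x)\theta)\,\theta^l\dint\theta\geq0. \]
We first estimate the contribution of the fibers to \eqref{eqn_fibered}. We have
\[ l\chi=(l+1)\theta^l-(l-1)\big(\theta^l(1-\theta)\big)'. \]
Since $g_\theta=(1-x)f_y$ and $g_{\theta\theta}\geq0$, an integration by parts gives
\begin{equation}\label{eqn_fiber}
l\int_0^1\chi g_\theta\dint\theta\geq(l+1)\int_0^1\theta^lg_\theta\dint\theta=\Big(1+\frac1l\Big)(1-x)A(x).
\end{equation}

Next we consider the base. The function $F$ is convex, because $x\mapsto(x,(1-x)\theta)$ is affine for each $\theta$. It need not be increasing, but
\[ F'=l\int_0^1(f_x-\theta f_y)\,\theta^{l-1}\dint\theta\geq-A. \]
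Write $F'=h_+-h_-$ with $h_\pm=\max(\pm F',0)$. Then $h_+$ is nondecreasing, $h_-$ is nonincreasing, and $h_-\leq A$. By \eqref{eqn_fibered} and \eqref{eqn_fiber},
\[ \cL(f)\geq\int_0^b\psi\,h_++\int_0^b(w-\psi)\,h_-+\frac1l\int_0^bwA. \]
The superlevel sets of $h_+$ are intervals ending at $b$, and those of $h_-$ are intervals starting at $0$. Applying Lemma~\ref{lem_psi} on each of them and integrating over the levels, we obtain
\begin{equation}\label{eqn_lower}
\cL(f)\geq\delta\int_0^bh_++\frac1l\int_0^bwA.
\end{equation}

It remains to bound $\cN(f)$ by the right-hand side. The function $e(x)=f(x,0)$ is convex and nondecreasing.
Since $g$ is convex and nondecreasing in $\theta$, we have $e\leq g\leq e+\theta g_\theta$. Averaging gives $e\leq F\leq e+A$. Thus
\[ \cN(f)=\int_0^b\big(F-e(0)\big)w\leq\int_0^bwA+W(b)\big(e(b)-e(0)\big). \]
As $w$ has a positive lower bound on $[b/4,b/2]$, this interval contains a point $x_*$ with $A(x_*)\leq C\int_0^bwA$. By convexity of $e$,
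\begin{align*}
e(b)-e(0)&\leq2\big(e(b)-e(x_*)\big)\leq2\big(F(b)-F(x_*)+A(x_*)\big)\\
&\leq2\int_0^bh_++2C\int_0^bwA.
\end{align*}
With \eqref{eqn_lower}, this proves the proposition.
\end{proof}

\subsection{Non-existence of cscK metrics}

\begin{prop}\label{prop_no}
If $\beta(b)\leq0$, then $\alpha_b$ contains no cscK metric.
\end{prop}

\begin{proof}
Consider $v^s=\varphi^s-\varphi_0$, where $\varphi^s$ is given by \eqref{eqn_ray} with $b'=1-b$.
On the positive quadrant, $0\leq\varphi^s_t\leq\tanh t$ and $0\leq\varphi^s_\tau\leq\tanh\tau$.
The Hessian of each logarithm in \eqref{eqn_ray} is the covariance matrix of a probability measure on $\{(\pm1,0),(0,\pm1)\}$, so $D^2\varphi^s$ is bounded independently of $s$.
By \eqref{eqn_MA}, it follows that $D_{v^s}\leq C$.
The functionals $\cL$ and $\cN$ are linear and continuous for the uniform norm. Hence \eqref{eqn_rayu} and Lemmas~\ref{lem_Mab} and~\ref{lem_fibered} give
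\[ \cM(v^s)\leq s\,W(b)\beta(b)+C\leq C,\qquad J(v^s)=s\,W(b)m(b)+O(1). \]
Letting $s\to\infty$, we see that the condition of Proposition~\ref{prop_coercive} fails.
\end{proof}

\subsection{Existence of cscK metrics}

\begin{prop}\label{prop_yes}
If $\beta(b)>0$, then $\alpha_b$ contains a cscK metric.
\end{prop}

\begin{proof}
Let $v$ be a $K$-invariant Kähler potential and $u=(\varphi_0+v)^*$.
For $0<\lambda<1$, the function $u(\lambda x,\lambda y)$ satisfies the hypotheses of Proposition~\ref{prop_stab}, and it converges uniformly to $u$ as $\lambda\to1$. So $\cL(u)\geq\delta\,\cN(u)$.

By \eqref{eqn_MA} and the inequality $\sinh t\leq e^t$,
\[ D_v\circ\nabla u\geq\frac{cP}{\det D^2u}\geq\frac{cP}{u_{xx}u_{yy}}. \]
Let $\gamma=\big(xy(b-x)(1-x-y)\big)^2$ and $\epsilon>0$. We have $\log u_{xx}\leq\epsilon\gamma u_{xx}-\log(\epsilon\gamma)$, and likewise for $u_{yy}$.
Since $P\log P$ and $P\log\gamma$ are integrable,
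\[ \int_\Delta\log(D_v\circ\nabla u)P\geq-\epsilon\int_\Delta\gamma P\,(u_{xx}+u_{yy})-C_\epsilon. \]
We integrate by parts twice along horizontal and vertical segments.
There are no boundary terms: $\gamma$ vanishes to second order at the endpoints, while the derivative of a bounded convex function grows at most like the inverse of the distance to them.
The polynomials $(\gamma P)_{xx}$ and $(\gamma P)_{yy}$ are divisible by $P$, and $u\geq u(0,0)$. Hence
\[ \int_\Delta\gamma P(u_{xx}+u_{yy})=\int_\Delta\big(u-u(0,0)\big)\big((\gamma P)_{xx}+(\gamma P)_{yy}\big)\leq C\,\cN(u). \]
Choose $\epsilon=\delta/(2C)$. Lemma~\ref{lem_Mab} then gives $\cM(v)\geq\frac\delta2J(v)-C'$ with $C'$ independent of $v$, and Proposition~\ref{prop_coercive} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The criterion is given by Propositions~\ref{prop_no} and~\ref{prop_yes}, and the two cases by Corollary~\ref{cor_beta}.
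The assertions on extremal metrics and solitons follow from Section~\ref{sec_desc}.
Finally, $H-E$ is nef and not big, so in case (ii) we get from \eqref{eqn_ident} that
\[ 1-\frac{\int_0^\infty\vol(-K_Y-aE)\dint a}{\vol(-K_Y)}=1-\frac{n\int_0^{b_0}W}{W(b_0)}=n\,m(b_0)-k<0. \]
On a K-semistable Fano manifold this quantity is nonnegative for every prime divisor \cite{Fuj16}, so $Y$ is K-unstable.
\end{proof}

\section{Coupled Kähler-Einstein metrics}
\label{sec_cKE}

\subsection{Non-existence on the unstable blow-ups of quadrics}

We combine Lemma~\ref{lem_concave} with the barycenter obstruction of Delcroix and Hultgren \cite{DH21}, which we recover in our normalization from the potentials \eqref{eqn_ray}.

\begin{proof}[Proof of Theorem~\ref{thm_cKE_Q}]
Since $k\geq2$, a decomposition of $c_1(Y)$ into Kähler classes has the form $\sum_i\lambda_i\alpha_{b_i}$ with $\lambda_i>0$, $\sum_i\lambda_i=n$ and $\sum_i\lambda_ib_i=nb_0$, where $1\leq i\leq N$.
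By Lemmas~\ref{lem_concave} and~\ref{lem_sign},
\begin{equation}\label{eqn_Jensen}
\sum_i\lambda_i\,m(b_i)\leq n\,m(b_0)<k.
\end{equation}
Let $\varphi_i^s$ be the potential \eqref{eqn_ray} for the class $\lambda_i\alpha_{b_i}$, and let $\omega_i=dd^c\varphi_i^0$.
Then $\exp(-\sum_i\varphi_i^0)\,dV$ extends to a smooth volume form on $Y$ with Ricci form $\sum_i\omega_i$, by uniqueness of invariant potentials. The coupled Ding functional is
\[ \mathcal{D}(v_1,\ldots,v_N)=-\sum_i\frac{\cE_{\omega_i}(v_i)}{\int_Y\omega_i^n}-\log\int_Ye^{-\sum_i(\varphi_i^0+v_i)}\,dV. \]
Its critical points are the coupled Kähler-Einstein metrics, and they are minimizers by Berndtsson's convexity theorem (see \cite{HWN19,Ber15}). So it suffices to show that $\mathcal{D}$ is unbounded below.

Take $v_i=\varphi_i^s-\varphi_i^0$ with $s\geq1$. By \eqref{eqn_rayu} and \eqref{eqn_energy}, the energy terms contribute $s\sum_i\lambda_im(b_i)+O(1)$.
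On the region $s\leq t\leq s+1$, $1\leq\tau\leq2$, the $\varphi_i^s$ are bounded independently of $s$, and this region has $dV$-measure at least $C^{-1}e^{ks}$. Hence
\[ \mathcal{D}(v_1,\ldots,v_N)\leq s\Big(\sum_i\lambda_im(b_i)-k\Big)+C, \]
which tends to $-\infty$ by \eqref{eqn_Jensen}.
\end{proof}

\subsection{Existence on blow-ups of projective spaces}

We use Hultgren's criterion \cite[Theorem~2]{Hul19}. On a toric Fano manifold, write the anticanonical polytope as a Minkowski sum of moment polytopes of Kähler classes. Then these classes contain coupled Kähler-Einstein metrics if and only if the barycenters of the summands add up to the interior lattice point.
As in \cite{Hul19,Del22,Yot}, we apply the intermediate value theorem. The difference is that we evaluate at degenerate decompositions, where the sign can be read off without asymptotics.

\begin{proof}[Proof of Theorem~\ref{thm_cKE_P}]
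For a point of $\bbR_{\geq0}^{p+q}$, let $\xi_1$ be the sum of its first $p$ coordinates and $\xi_2$ the sum of the last $q$.
The Kähler classes of the blow-up correspond linearly to triples $(a_1,a_2,\lambda)$ of positive numbers, with moment polytopes
\[ \{\xi_1\geq a_1,\quad \xi_2\geq a_2,\quad \xi_1+\xi_2=a_1+a_2+\lambda\}\subset\bbR_{\geq0}^{p+q}. \]
The first Chern class is $(p-1,q-1,2)$, with interior lattice point $(1,\ldots,1)$.

Let $\mu(a_1,a_2,\lambda)$ be the value of $\xi_2$ at the barycenter. It is the mean of $\xi\in[a_2,a_2+\lambda]$ for the weight $\xi^{q-1}(a_1+a_2+\lambda-\xi)^{p-1}$.
It extends continuously to nonnegative triples, with $\mu=a_2$ when $\lambda=0$.
By symmetry within each group of coordinates, it suffices to find a zero of
\[ \Gamma(a_1,a_2,\lambda)=\mu(a_1,a_2,\lambda)+\mu(p-1-a_1,\,q-1-a_2,\,2-\lambda)-q \]
in the interior of the box $[0,p-1]\times[0,q-1]\times[0,2]$.

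The value $\Gamma(0,q-1,2)$ is the mean of $x\in[-1,1]$ for the weight $\pi(x)=(q+x)^{q-1}(1-x)^{p-1}$. For $0<x<1$,
\[ \frac12\log\frac{\pi(x)}{\pi(-x)}=(q-1)\operatorname{artanh}\frac xq-(p-1)\operatorname{artanh}x<0, \]
since $q\operatorname{artanh}(x/q)\leq\operatorname{artanh}x$. So $\Gamma(0,q-1,2)<0$.
The value $\Gamma(p-1,0,2)$ is the mean of $x\in[-1,1]$ for the weight $(1+x)^{q-1}(p-x)^{p-1}$. It is positive, by the same inequality with $p$ and $q$ exchanged.
By continuity, $\Gamma$ takes both signs in the interior of the box, and therefore vanishes there.
\end{proof}

\begin{thebibliography}{ACGT08}

\bibitem[ACGT08]{ACGT08} V.~Apostolov, D.~Calderbank, P.~Gauduchon and C.~T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in Kähler geometry, III. Extremal metrics and stability}, Invent. Math. 173 (2008).

\bibitem[BDL17]{BDL17} R.~Berman, T.~Darvas and C.~H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).

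\bibitem[BDL20]{BDL20} R.~Berman, T.~Darvas and C.~H. Lu, \emph{Regularity of weak minimizers of the K-energy and applications to properness and K-stability}, Ann. Sci. Éc. Norm. Supér. 53 (2020).

\bibitem[Ber15]{Ber15} B.~Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in Kähler geometry}, Invent. Math. 200 (2015).

\bibitem[BJ25]{BJ} S.~Boucksom and M.~Jonsson, \emph{On the Yau-Tian-Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem[CC21]{CC21} X.~Chen and J.~Cheng, \emph{On the constant scalar curvature Kähler metrics (II). Existence results}, J. Amer. Math. Soc. 34 (2021).

\bibitem[Che00]{Che00} X.~Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000).

\bibitem[Del20]{Del20} T.~Delcroix, \emph{Kähler geometry of horosymmetric varieties, and application to Mabuchi's K-energy functional}, J. Reine Angew. Math. 763 (2020).

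\bibitem[Del22]{Del22} T.~Delcroix, \emph{Examples of K-unstable Fano manifolds}, Ann. Inst. Fourier 72 (2022). Statements and numbering are quoted from arXiv:1911.08300.

\bibitem[Del23]{Del23} T.~Delcroix, \emph{Uniform K-stability of polarized spherical varieties}, with an appendix by Y.~Odaka, Épijournal Géom. Algébrique 7 (2023), Article 9.

\bibitem[DH21]{DH21} T.~Delcroix and J.~Hultgren, \emph{Coupled complex Monge-Ampère equations on Fano horosymmetric manifolds}, J. Math. Pures Appl. 153 (2021).

\bibitem[DL23]{DL23} R.~Dervan and E.~Legendre, \emph{Valuative stability of polarised varieties}, Math. Ann. 385 (2023).

\bibitem[Don02]{Don02} S.~K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).

\bibitem[DZ25]{DZ} T.~Darvas and K.~Zhang, \emph{A YTD correspondence for constant scalar curvature metrics}, arXiv:2509.15173.

\bibitem[Fuj16]{Fuj16} K.~Fujita, \emph{On K-stability and the volume functions of $\mathbb{Q}$-Fano varieties}, Proc. Lond. Math. Soc. 113 (2016).

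\bibitem[Hul19]{Hul19} J.~Hultgren, \emph{Coupled Kähler-Ricci solitons on toric Fano manifolds}, Anal. PDE 12 (2019).

\bibitem[HWN19]{HWN19} J.~Hultgren and D.~Witt Nyström, \emph{Coupled Kähler-Einstein metrics}, Int. Math. Res. Not. (2019).

\bibitem[JY26]{JY} S.~Jubert and C.~Yin, \emph{On the effective Yau-Tian-Donaldson conjecture for projective bundles}, arXiv:2602.13133.

\bibitem[Kei72]{Kei72} J.~Keilson, \emph{A threshold for log-concavity for probability generating functions and associated moment inequalities}, Ann. Math. Statist. 43 (1972).

\bibitem[LZZ18]{LZZ18} Y.~Li, B.~Zhou and X.~Zhu, \emph{K-energy on polarized compactifications of Lie groups}, J. Funct. Anal. 275 (2018).

\bibitem[Roc70]{Roc70} R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[SS20]{SS20} R.~Seyyedali and G.~Székelyhidi, \emph{Extremal metrics on blowups along submanifolds}, J. Differential Geom. 114 (2020).

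\bibitem[Ste93]{Ste93} M.~Stenzel, \emph{Ricci-flat metrics on the complexification of a compact rank one symmetric space}, Manuscripta Math. 80 (1993).

\bibitem[Tru26]{Tru} A.~Trusiani, \emph{A solution to the Yau-Tian-Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.

\bibitem[Yot26]{Yot} N.~Yotsutani, \emph{Families of projective bundles that admit coupled Kähler-Einstein metrics but no Kähler-Einstein metrics}, arXiv:2602.20488.

\bibitem[ZZ08]{ZZ08} B.~Zhou and X.~Zhu, \emph{Relative K-stability and modified K-energy on toric manifolds}, Adv. Math. 219 (2008).

\end{thebibliography}

\end{document}
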